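\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Threshold dynamics for energy critical NLS]{A short proof of the threshold dynamics for the energy critical nonlinear Schr\"odinger equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D. Li and X. Zhang classified the radial solutions of the focusing energy critical NLS that have the energy of the ground state $W$, in dimensions $d\ge6$. We give a short proof of their result, starting from the scattering theorem of Killip and Visan. One linear estimate in $L^2$ yields both the existence and the uniqueness of the special solutions $W^\pm$, and one bound for $\partial_tu$ in $\dot H^{-1}$ replaces modulation theory. No approximate solutions, weighted spaces or fractional calculus are needed.
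\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing energy critical nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+\Delta u+|u|^{\frac4{d-2}}u=0,\qquad u(0)=u_0\in\dot H^1(\R^d),
\end{equation}
in dimensions $d\ge6$. The rescaling $u\mapsto\mu^{-\frac{d-2}2}u(t/\mu^2,x/\mu)$ maps solutions to solutions and does not change the conserved energy
\[
E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac{d-2}{2d}\|u\|_{\frac{2d}{d-2}}^{\frac{2d}{d-2}}.
\]
By the local theory (see \cite{caz} and \cite[Theorem 1.3]{kv}), each $u_0$ determines a unique maximal solution $u\in C(I;\dot H^1)$, $I=(T_-,T_+)$, for which
\[
S_J(u)=\|u\|_{L_{t,x}^{\frac{2(d+2)}{d-2}}(J\times\R^d)}
\]
is finite on compact intervals $J\subset I$. One says that $u$ \emph{blows up forward} if $S_{[0,T_+)}(u)=\infty$. Otherwise $T_+=\infty$ and $u$ \emph{scatters forward}, that is, $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to\infty$. The same terms are used for negative times. If $u_0\in L^2$, then $u\in C(I;H^1)$ and $\|u(t)\|_2$ is conserved.

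The smallest obstruction to scattering is the stationary solution
\[
W(x)=\Bigl(1+\frac{|x|^2}{d(d-2)}\Bigr)^{-\frac{d-2}2}.
\]
This was discovered by Kenig and Merle \cite{km} for radial data in dimensions $3,4,5$. In our dimensions the statement is as follows.

\begin{thm}[Killip--Visan {\cite[Theorem 1.7]{kv}}]\label{gwp}
If $u$ solves \eqref{nls} on an interval $J$ and $E_*:=\sup_{t\in J}\|\nabla u(t)\|_2<\|\nabla W\|_2$, then $S_J(u)\le C(E_*)<\infty$.
\end{thm}

Duyckaerts and Merle \cite{dm} described the radial solutions with $E(u)=E(W)$ for $d=3,4,5$. For $d>6$ the derivative of the nonlinearity is only H\"older continuous, and their argument fails. Li and Zhang \cite{lz} treated all $d\ge6$ by means of weighted Sobolev spaces of high order and power series expansions. Campos, Farah and Roudenko \cite{cfr} gave a second proof, based on fractional chain rules and non-admissible Strichartz estimates. Both proofs build approximate solutions to arbitrary order, run a fixed point argument around them, and obtain uniqueness by improving decay rates step by step. Later work has removed the radial assumption below the kinetic energy of $W$ \cite{sz,mmmz,cw}, and the finite mass assumption above it \cite{mmyzz}.

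Our purpose is to give a simpler proof of the two main theorems of \cite{lz}.

\begin{thm}\label{exist}
Let $d\ge6$. There are radial solutions $W^-$ and $W^+$ of \eqref{nls} with $E(W^\pm)=E(W)$ that are defined for all $t\ge0$, blow up forward, and satisfy
\[
\lim_{t\to+\infty}\|W^\pm(t)-W\|_{\dot H^1}=0.
\]
The solution $W^-$ is global, scatters backward, and has $\|\nabla W^-(t)\|_2<\|\nabla W\|_2$ for all $t$. The solution $W^+$ blows up at a finite negative time, and has $\|\nabla W^+(t)\|_2>\|\nabla W\|_2$ throughout its lifespan.
\end{thm}

We say that two solutions agree \emph{up to symmetries} if they differ by a phase, a rescaling, a time translation and possibly the time reversal $u\mapsto\bar u(-t)$. Time reversal is not listed in \cite{lz}, but it has to be allowed, as the solution $\overline{W^-}(-t)$ shows.

\begin{thm}\label{class}
Let $d\ge6$, let $u_0\in\dot H^1$ be radial with $E(u_0)=E(W)$, and let $u$ be the corresponding maximal solution, with lifespan $I$.
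\begin{enumerate}
\item If $\|\nabla u_0\|_2<\|\nabla W\|_2$, then $u$ scatters in both directions or $u=W^-$ up to symmetries.
\item If $\|\nabla u_0\|_2=\|\nabla W\|_2$, then $u=W$ up to symmetries.
\item If $\|\nabla u_0\|_2>\|\nabla W\|_2$ and $u_0\in L^2$, then $|I|<\infty$ or $u=W^+$ up to symmetries.
\end{enumerate}
\end{thm}

The classification rests on exponential convergence to the set of ground states
\[
\cW=\{e^{i\theta}W_\mu:\theta\in\R,\ \mu>0\},\qquad g_\mu:=\mu^{-\frac{d-2}2}g(\cdot/\mu).
\]
In \cite{lz} this step is taken over from \cite{dm} without proof. We prove it here, in the following form.

\begin{prop}[Exponential convergence]\label{exp}
Let $u$ be as in Theorem \ref{class}, and assume one of the following:
\begin{enumerate}
\item[(a)] $\|\nabla u_0\|_2<\|\nabla W\|_2$ and $u$ blows up forward;
\item[(b)] $\|\nabla u_0\|_2>\|\nabla W\|_2$, $u_0\in L^2$ and $T_+=\infty$.
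\end{enumerate}
Then $T_+=\infty$, and there are $w\in\cW$ and $C,\gamma>0$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\|u(t)-w\|_{\dot H^1}=0,\qquad \|u(t)-w\|_2\le Ce^{-\gamma t}\quad(t\ge0).
\end{equation}
\end{prop}

Three observations shorten the proof. First, the roughness of the nonlinearity does no harm if solutions are compared in $L^2$. What is needed is a bound for the linearized flow in $L^2$, and we obtain it from the Cauchy--Schwarz inequality, duality and interpolation (Lemma \ref{group}). A single contraction then produces $W^\pm$, and the same estimate gives uniqueness under any exponential rate of convergence.

Second, at the energy of $W$ the norm $\|u_t\|_{\dot H^{-1}}$ is bounded by the gap $\bigl|\|\nabla u\|_2^2-\|\nabla W\|_2^2\bigr|$. This controls the scale of the solution without modulation equations. It also turns the virial estimate directly into the $L^2$ decay in \eqref{conv}, which is exactly what the uniqueness argument requires.

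Third, Theorem \ref{gwp} supplies times at which the gap tends to zero. With radial symmetry, it also gives compactness by extracting one weak limit, so we need no profile decomposition.

Several ingredients are borrowed. The overall plan, the variational construction of the eigenfunction, and the use of a localized virial identity to bound the scale come from \cite{dm}. Contracting a ball of $H^1$ in an $L^2$ metric is Kato's device \cite{kato}. Yang, Zeng and Zhang \cite{yzz1,yzz2} construct threshold solutions by the Lyapunov--Perron method, for nonlinearities with locally Lipschitz derivative. Polynomial bounds on center spaces in the energy norm are part of the general theory of Lin and Zeng \cite{lin}. Lemma \ref{gap} follows Bianchi and Egnell \cite{be}, Lemma \ref{compact} is a one-profile version of the arguments of \cite{km,kv}, and the exterior estimate in Lemma \ref{above} goes back to Ogawa and Tsutsumi \cite{ot}. Apart from textbook facts and the local theory, we use without proof only Theorem \ref{gwp}, Lemmas \ref{strich} and \ref{stab}, and the sharp Sobolev inequality. No result of \cite{dm,lz,cfr} is assumed.

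Section 2 fixes notation and gathers the basic estimates. In Section 3 we construct $W^\pm$. In Section 4 we prove their uniqueness and Proposition \ref{exp}, and deduce both theorems.

\section{Preliminaries}

We write $X\lsm Y$ for $X\le CY$, and $X\sim Y$ for $X\lsm Y\lsm X$. Except in Lemma \ref{strich}, all functions are radial. Function spaces are regarded as real vector spaces, with the pairing $\langle g,h\rangle=\re\int g\bar h$. Put
\[
p=\tfrac{d+2}{d-2}\in(1,2],\qquad q=p+1=\tfrac{2d}{d-2},\qquad f(z)=|z|^{p-1}z.
\]
The real derivative $f'$ is homogeneous of degree $p-1\le1$ and smooth away from $0$, so
\begin{equation}\label{holder}
|f'(z)-f'(\zeta)|\lsm|z-\zeta|^{p-1}.
\end{equation}
In particular $E$ is of class $C^2$ on $\dot H^1$. We fix a radial $\phi\in C_c^\infty$ with $\phi\ge0$, $\phi(r)=r^2$ for $r\le1$, and $\phi''\le2$. (Let $\phi$ bend down after $r=1$ and return to zero slowly.) Set $\phi_R=R^2\phi(\cdot/R)$.

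\subsection{Strichartz estimates and stability}

\begin{lem}\label{strich}
Let $iw_t+\Delta w=F$ on a compact interval $J\ni0$, and let $\chi\in C_c^\infty(\R^d)$. Then
\begin{align}
\|w\|_{L_t^\infty L_x^2\cap L^2_tL_x^q}&\lsm\|w(0)\|_2+\|F\|_{L^1_tL^2_x+L^2_tL_x^{q'}},\label{kt}\\
\|\chi w\|_{L^2_tH_x^{1/2}}&\le C_{\chi,J}\bigl(\|w(0)\|_2+\|F\|_{L_{t,x}^{\frac{2(d+2)}{d+4}}}\bigr).\label{smooth}
\end{align}
\end{lem}

The first estimate is from \cite{kt}. The second is local smoothing \cite{cs}, combined with the dual Strichartz estimate by the Christ--Kiselev lemma \cite{ck}. We also recall from the local theory that, for solutions of \eqref{nls}, bounds on $S_J(u)$ and $\sup_J\|\nabla u\|_2$ give a bound on $\nabla u$ in $L_{t,x}^{2(d+2)/d}(J\times\R^d)$.

\begin{lem}[Stability, \cite{tv}; see {\cite[Lemma 1.4]{kv}}]\label{stab}
For all $M,\eps>0$ there is $\eta>0$ with the following property. Let $J\ni0$ be an interval, and suppose that $\sup_J\|\nabla U\|_2+S_J(U)\le M$ and
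\[
\|\nabla(iU_t+\Delta U+f(U))\|_{L_{t,x}^{\frac{2(d+2)}{d+4}}(J\times\R^d)}+\|u_0-U(0)\|_{\dot H^1}\le\eta.
\]
Then the solution $u$ of \eqref{nls} exists on $J$, and $\sup_J\|u-U\|_{\dot H^1}+S_J(u-U)\le\eps$.
\end{lem}

\subsection{The perturbation equation near $W$}
Let
\[
Lh=-\Delta h-f'(W)h=L_+\re h+iL_-\im h,\qquad Q(h)=\langle Lh,h\rangle,
\]
where $L_+=-\Delta-pW^{p-1}$ and $L_-=-\Delta-W^{p-1}$. With $\Lambda=x\cdot\nabla+\frac{d-2}2$ we have
\begin{equation}\label{kernel}
L(iW)=L(\Lambda W)=0,\qquad LW=-(p-1)W^p=(p-1)\Delta W.
\end{equation}
The function $u=W+v$ solves the equation in \eqref{nls} exactly when
\begin{equation}\label{veq}
v_t=Av+iN(v),\qquad A=-iL,\quad N(v)=f(W+v)-f(W)-f'(W)v.
\end{equation}
All that we need to know about $N$ is that
\begin{equation}\label{nonlin}
\begin{aligned}
|N(v)-N(w)|&\lsm(|v|+|w|)^{p-1}|v-w|,\\
|\nabla N(v)|&\lsm|v|^{p-1}(|v|+|\nabla v|).
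\end{aligned}
\end{equation}
The first bound follows from \eqref{holder}. For the second, write $N(v)=W^pG(z)$ with $z=v/W$. By \eqref{holder}, $|G'(z)|\lsm|z|^{p-1}$ and $|G(z)|\lsm|z|^p$. Now use $|\nabla W|\lsm W$ in
\[
\nabla N(v)=pW^{p-1}G(z)\nabla W+W^{p-1}G'(z)(\nabla v-z\nabla W).
\]

\subsection{Basic estimates}
Let
\[
\kappa=\|\nabla W\|_2^2=\|W\|_q^q=dE(W),\qquad\delta(g)=\bigl|\|\nabla g\|_2^2-\kappa\bigr|.
\]
The sharp Sobolev inequality \cite{aubin,talenti} reads
\begin{equation}\label{sob}
\|g\|_q^q/\kappa\le(\|\nabla g\|_2^2/\kappa)^{q/2},
\end{equation}
with equality only for multiples of elements of $\cW$. From this and from the definition of $E$,
\begin{align}
\|\nabla g\|_2^2\le\kappa\quad&\Longrightarrow\quad\|\nabla g\|_2^2\le dE(g),\label{trap}\\
E(g)=E(W)\quad&\Longrightarrow\quad\|g\|_q^q-\kappa=\tfrac d{d-2}(\|\nabla g\|_2^2-\kappa).\label{level}
\end{align}

For $0\ne g\in\dot H^1$, the function $r^{\frac{d-2}2}|g(r)|$ is continuous and vanishes at $0$ and $\infty$. Choose a point $\mu(g)$ where it is maximal, and put $\tilde g=g_{1/\mu(g)}$. The maximum equals $|\tilde g(1)|$, so Hardy's inequality gives $\|g\|_q^q\lsm|\tilde g(1)|^{p-1}\|\nabla g\|_2^2$. Evaluation at $r=1$ is a bounded functional on radial $\dot H^1$. Hence
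\begin{equation}\label{nonvan}
\sup_n\|\nabla g_n\|_2<\infty,\quad\inf_n\|g_n\|_q>0,\quad\tilde g_n\wto g\text{ in }\dot H^1\quad\Longrightarrow\quad g\ne0.
\end{equation}

\begin{lem}\label{hess}
On the hyperplane $\mathcal H=\{h\in\dot H^1:\langle\nabla h,\nabla W\rangle=0\}$ we have $Q\ge0$, with equality only on the span of $iW$ and $\Lambda W$. In particular $L_-\ge0$.
\end{lem}

\begin{proof}
By \eqref{sob}, the critical point $W$ of $E$ minimizes $E$ on the sphere $\|\nabla g\|_2^2=\kappa$. So its Hessian $Q$ is nonnegative on the tangent space $\mathcal H$. If $h\in\mathcal H$ and $Q(h)=0$, then $Lh$ annihilates $\mathcal H$ by Cauchy--Schwarz. It also annihilates $W$, by \eqref{kernel}. Thus $Lh=0$. A radial $\dot H^1$ solution of $L_\pm y=0$ is smooth and is determined by $y(0)$, so \eqref{kernel} identifies $h$.
\end{proof}

\begin{lem}\label{gap}
If $E(g)=E(W)$, then
\[
\dist_{\dot H^1}(g,\cW)\lsm\delta(g),\qquad\|\Delta g+f(g)\|_{\dot H^{-1}}\lsm\delta(g).
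\]
\end{lem}

\begin{proof}
Suppose that $E(g_n)=E(W)$, $\eps_n=\dist(g_n,\cW)>0$ and $\delta(g_n)/\eps_n\to0$. Since $\eps_n\lsm1+\delta(g_n)$, we have $\delta(g_n)\to0$, and so $\|g_n\|_q^q\to\kappa$ by \eqref{level}. Along a subsequence $\tilde g_n\wto g\ne0$. With $b=\|\nabla g\|_2^2/\kappa\in(0,1]$, the Brezis--Lieb lemma and \eqref{sob} give $1\le b^{q/2}+(1-b)^{q/2}$. Hence $b=1$, the convergence is strong, $g\in\cW$, and $\eps_n\to0$.

As $W_\mu\wto0$ when $\mu\to0$ or $\infty$, the distance $\eps_n$ is attained for large $n$. By symmetry we may assume that it is attained at $W$. Then $g_n=W+\eps_nh_n$, where $\|\nabla h_n\|_2=1$ and $h_n$ is orthogonal in $\dot H^1$ to $iW$ and $\Lambda W$. Let $h$ be a weak limit of $h_n$. From $\delta(g_n)=o(\eps_n)$ we get $h\in\mathcal H$. From $E(g_n)=E(W)$ we get
\[
Q(h_n)=1-\langle f'(W)h_n,h_n\rangle\to0.
\]
The last pairing is weakly continuous because $W^{p-1}\in L^{d/2}$. Thus $\langle f'(W)h,h\rangle=1$, so $h\ne0$ and $Q(h)\le0$. This contradicts Lemma \ref{hess} and proves the first bound.

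The map $g\mapsto\Delta g+f(g)$ is Lipschitz from bounded subsets of $\dot H^1$ to $\dot H^{-1}$ and vanishes on $\cW$. This gives the second bound when $\delta(g)\le\kappa$. Otherwise its left side is $\lsm\|\nabla g\|_2+\|g\|_q^p\lsm\delta(g)$, by \eqref{level}.
\end{proof}

We call $u$ a \emph{threshold solution} if $E(u)=E(W)$, and then write $\delta(t)=\delta(u(t))$. By Lemma \ref{gap}, either $u$ is a stationary element of $\cW$, or $\|\nabla u(t)\|_2^2-\kappa$ never vanishes and so keeps its sign. Since $u_t=i(\Delta u+f(u))$, the lemma also gives
\begin{equation}\label{speed}
\|u(t)-u(s)\|_{\dot H^{-1}}\lsm\int_s^t\delta(\sigma)\,d\sigma\qquad(s\le t).
\end{equation}

\section{The existence of $W^-$ and $W^+$}

We first find the decaying mode of the linearized equation.

\begin{lem}\label{eigen}
There are $e_0>0$ and $\cY\in\bigcap_sH^s$ such that $A\cY=-e_0\cY$, $A\bar\cY=e_0\bar\cY$, and $Q(\re\cY)<0$.
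\end{lem}

\begin{proof}
We work with real functions. The operator $B=L_-^{1/2}$ maps $H^2$ boundedly into $H^1$. For $g\in H^2$ let
\[
\Theta(g)=Q(Bg)=\|L_-g\|_2^2-(p-1)\int W^{p-1}|Bg|^2.
\]
The last integral is weakly continuous on $H^2$ and is at most $\|L_-g\|_2\|g\|_2$. Therefore $\Theta$ attains its infimum over $\|g\|_2\le1$. This infimum is negative. Indeed, as $R\to\infty$,
\[
L_-(\phi_RW)=-2\nabla\phi_R\cdot\nabla W-W\Delta\phi_R\longrightarrow-4(\Lambda W+W)\quad\text{in }\dot H^1,
\]
so that $\Theta(B(\phi_RW))\to16\,Q(W)<0$ by \eqref{kernel}.

Denote the minimum by $-e_0^2$, let $g$ be a minimizer, and put $y=Bg\in H^1$. Then $Q(y)=-e_0^2$, and $\langle L_+y,Bh\rangle=-e_0^2\langle g,h\rangle$ for all $h\in H^2$. Taking $h=Bk$ with $k\in C_c^\infty$ gives $L_-L_+y=-e_0^2y$. By elliptic regularity $y$ lies in every $H^s$, and $\cY=y+ie_0^{-1}L_+y$ has the required properties.
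\end{proof}

As a bounded perturbation of $i\Delta$, the operator $A$ generates a group $e^{tA}$ on $H^k$ for $k=-1,0,1$. Let $\omega(g,h)=\langle ig,h\rangle$. This form is antisymmetric, and $\omega(Ag,h)=\langle Lg,h\rangle$. It follows that $e^{tA}$ preserves $\omega$ and $Q$. With $y=\re\cY$ we have $\frac{e_0}2\omega(\cY,\bar\cY)=-Q(y)>0$, so we may define
\[
\ell(h)=\frac{\omega(h,\bar\cY)}{\omega(\cY,\bar\cY)},\qquad\Pi h=h-\ell(h)\cY.
\]
Then $\ell(\cY)=1$ and $\ell(e^{tA}h)=e^{-e_0t}\ell(h)$, and $\Pi$ commutes with $e^{tA}$. The next lemma is the key linear estimate.

\begin{lem}\label{group}
For $k=0,1$ and $t\ge0$ we have $\|e^{-tA}\Pi h\|_{H^k}\lsm(1+t)\|h\|_{H^k}$.
\end{lem}

\begin{proof}
Let $P$ be the projection onto $Z=\{h:\omega(h,\cY)=\omega(h,\bar\cY)=0\}$ along the span of $\cY$ and $\bar\cY$. It is bounded on each $H^k$, commutes with $e^{tA}$, and satisfies $\omega(Pg,h)=\omega(g,Ph)$. The range of $\Pi-P$ is spanned by $\bar\cY$, and $e^{-tA}\bar\cY=e^{-e_0t}\bar\cY$. So it suffices to show that $e^{tA}P$ has norm $\lsm1+|t|$ on $H^k$ for all $t\in\R$.

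Let $h\in Z\cap H^1$. Then $\langle Lh,\cY\rangle=\langle Lh,\bar\cY\rangle=0$. If $Q(h)$ were negative, $Q$ would be negative definite on the plane spanned by $h$ and $y$, contrary to Lemma \ref{hess}. Thus $Q\ge0$ on $Z\cap H^1$, and Cauchy--Schwarz gives
\[
|\langle Lh,g\rangle|=|\langle Lh,Pg\rangle|\le Q(h)^{\frac12}Q(Pg)^{\frac12}\lsm Q(h)^{\frac12}\|g\|_{H^1}.
\]
In other words, $\|Ah\|_{H^{-1}}\lsm Q(h)^{1/2}$.

Now let $h(t)=e^{tA}Ph_0$ with $\|h_0\|_{H^1}=1$. Since $Q(h(t))$ is constant, $\|h'(t)\|_{H^{-1}}\lsm1$, and so $\|h(t)\|_{H^{-1}}\lsm1+|t|$. Consequently
\[
\|h(t)\|_{H^1}^2\le Q(h(t))+C\|h(t)\|_2^2\lsm1+(1+|t|)\|h(t)\|_{H^1}.
\]
This is the bound on $H^1$. The identity $\omega(e^{tA}Pg,h)=\omega(g,e^{-tA}Ph)$ transfers it to $H^{-1}$, and interpolation gives it on $L^2$.
\end{proof}

For $k=0,1$ and integers $n\ge0$, let $J_n=[n,n+1]$ and
\[
\mathcal S^k_n=L^\infty(J_n;H^k)\cap L^2(J_n;W^{k,q}),\qquad\mathcal N^k_n=L^2(J_n;W^{k,q'}).
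\]
Multiplication by $f'(W)$ is bounded on $H^k$. By \eqref{kt} and Gronwall's inequality, the equation $v_t=Av+F$ with $F\in\mathcal N_n^k$ is therefore uniquely solvable in $C(J_n;H^k)$, and
\begin{equation}\label{local}
\|v\|_{\mathcal S^k_n}\lsm\|v(n)\|_{H^k}+\|F\|_{\mathcal N^k_n}.
\end{equation}
Since $1/q'=p/q$, H\"older's inequality and \eqref{nonlin} give
\begin{align}
\|N(v)-N(w)\|_{\mathcal N_n^0}&\lsm\sup_{J_n}(\|\nabla v\|_2+\|\nabla w\|_2)^{p-1}\,\|v-w\|_{\mathcal S^0_n},\label{lip}\\
\|N(v)\|_{\mathcal N^1_n}&\lsm\|v\|_{\mathcal S^1_n}^p.\label{super}
\end{align}
Given $0<\gamma<e_0$, put
\[
\|v\|_{X^k}=\sup_ne^{\gamma n}\|v\|_{\mathcal S^k_n},\qquad\|F\|_{\mathcal N^k}=\sup_ne^{\gamma n}\|F\|_{\mathcal N^k_n}.
\]

\begin{lem}\label{perron}
Let $k\in\{0,1\}$, $a\in\R$ and $F\in\mathcal N^k$. The equation $v_t=Av+F$ has exactly one solution $v=T(a,F)$ in $X^k$ with $\ell(v(0))=a$. It satisfies
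\[
\|v\|_{X^k}\le C_\gamma(|a|+\|F\|_{\mathcal N^k}).
\]
\end{lem}

\begin{proof}
Every solution obeys $v(n+1)=e^Av(n)+F_n$, where $F_n$ depends only on $F$, and $\|F_n\|_{H^k}\lsm e^{-\gamma n}\|F\|_{\mathcal N^k}$ by \eqref{local}. Choose $v(0)=a\cY-\sum_{j\ge0}e^{-(j+1)A}\Pi F_j$. Then
\[
v(n)=\Bigl(e^{-e_0n}a+\sum_{j<n}e^{-e_0(n-1-j)}\ell(F_j)\Bigr)\cY-\sum_{j\ge n}e^{-(j+1-n)A}\Pi F_j.
\]
By Lemma \ref{group}, the series converge and $\|v(n)\|_{H^k}\le C_\gamma e^{-\gamma n}(|a|+\|F\|_{\mathcal N^k})$. The estimate now follows from \eqref{local}. The difference $h$ of two solutions satisfies $h(0)=\Pi h(0)=e^{-nA}\Pi h(n)$, and the right side tends to $0$ by Lemma \ref{group}.
\end{proof}

\begin{prop}\label{construct}
There are threshold solutions $W^\pm$, defined at least on $[0,\infty)$, with $\|W^\pm(t)-W\|_{H^1}\lsm e^{-e_0t/2}$ for $t\ge0$, and with $\pm(\|\nabla W^\pm(t)\|_2^2-\kappa)>0$ throughout their lifespans.
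\end{prop}

\begin{proof}
Take $\gamma=e_0/2$, and note that $T(a,0)=ae^{-e_0t}\cY$. By weak lower semicontinuity, the set
\[
\mathcal B=\{v:\|v-T(a,0)\|_{X^1}\le|a|\}
\]
is complete in the metric of $X^0$. Let $\Phi(v)=T(a,iN(v))$. For $v,w\in\mathcal B$, Lemma \ref{perron}, \eqref{super} and \eqref{lip} give
\[
\|\Phi(v)-T(a,0)\|_{X^1}\lsm|a|^p,\qquad\|\Phi(v)-\Phi(w)\|_{X^0}\lsm|a|^{p-1}\|v-w\|_{X^0}.
\]
So for small $|a|$ the map $\Phi$ has a fixed point $v\in\mathcal B$, and it solves \eqref{veq}. The function $u=W+v$ is continuous in $H^1$, and $S_J(u)$ is finite for compact $J$ by interpolation and Sobolev embedding. Thus $u$ is a solution in the sense of the local theory. It converges to $W$ in $H^1$ at the stated rate, so $E(u)=E(W)$. Finally,
\[
\|\nabla u(0)\|_2^2-\kappa=2a\langle\nabla W,\nabla y\rangle+O(|a|^p).
\]
Here $\langle\nabla W,\nabla y\rangle\ne0$ by Lemma \ref{hess}, because $Q(y)<0$. The two signs of $a$ therefore give $W^+$ and $W^-$.
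\end{proof}

The behavior of $W^\pm$ for negative times is determined at the end of the next section.

\section{Classification of the solutions}

\subsection{Uniqueness}

\begin{prop}\label{unique}
A solution that satisfies \eqref{conv} with $w=W$ is either $W$ or a time translate of $W^+$ or $W^-$.
\end{prop}

\begin{proof}
Let $W+v_1$ and $W+v_2$ be two such solutions, with a common exponent $\gamma<e_0$. We claim that, for all sufficiently large $t_1$ and $t_2$,
\begin{equation}\label{claim}
\ell(v_1(t_1))=\ell(v_2(t_2))\quad\Longrightarrow\quad v_1(t_1+\cdot)=v_2(t_2+\cdot).
\end{equation}
The difference $h=v_1(t_1+\cdot)-v_2(t_2+\cdot)$ is continuous in $H^1$, so it lies in each $\mathcal S^0_n$. By \eqref{lip} it solves $h_t=Ah+F$ with $\|F\|_{\mathcal N^0_n}\le\eps\|h\|_{\mathcal S^0_n}$ for all $n$, where $\eps\to0$ as $t_1,t_2\to\infty$. Then \eqref{local} gives $\|h\|_{\mathcal S_n^0}\lsm\|h(n)\|_2$, so $h\in X^0$. If $\ell(h(0))=0$, Lemma \ref{perron} yields $\|h\|_{X^0}\le C_\gamma\eps\|h\|_{X^0}$. This proves \eqref{claim}.

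Taking $v_2=0$ in \eqref{claim}, we see that for each solution $W+v\ne W$ of this kind, the continuous function $\ell(v(t))$ has a constant sign for large $t$. It also tends to $0$. If the sign is the same for two solutions, the two functions take a common value at arbitrarily late times $t_1,t_2$, and the solutions are time translates of each other by \eqref{claim}. Apart from $W$, there are thus at most two solutions up to time translation. By their kinetic energies, $W^+$ and $W^-$ are two different ones.
\end{proof}

\subsection{The virial estimate}
For a threshold solution let $V_R(t)=\int\phi_R|u(t)|^2$. The usual computation, together with \eqref{level}, gives
\begin{gather}
V_R'=2\langle\phi_Ru,u_t\rangle=2\im\int\bar u\,\nabla\phi_R\cdot\nabla u,\notag\\
V_R''=\tfrac{16}{d-2}(\kappa-\|\nabla u\|_2^2)+\cE_R(u),\label{virial}
\end{gather}
where
\[
\cE_R(g)=\int_{|x|>R}4(\phi_R''-2)|\nabla g|^2+\bigl(8-\tfrac4d\Delta\phi_R\bigr)|g|^q-(\Delta^2\phi_R)|g|^2.
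\]
Write $\tau_R(g)=\|\nabla g\|_{L^2(|x|>R)}$.

\begin{lem}\label{vir}
We have $|V_R'(t)|\lsm R^2\delta(t)$. If $\delta(t)\le\kappa$, then also $|\cE_R(u(t))|\lsm\tau_R(u(t))\,\delta(t)$.
\end{lem}

\begin{proof}
By Hardy's inequality and Lemma \ref{gap}, the two formulas for $V_R'$ bound it by $CR^2\|\nabla u\|_2\,\delta$ and by $CR^2\|\nabla u\|_2^2$. Use the first when $\delta\le\kappa$ and the second otherwise.

The Hardy and Sobolev inequalities, applied to $g(\max(r,R))$, show that $\tau_R(g)$ controls the norms of $g/|x|$ in $L^2(|x|>R)$ and of $g$ in $L^q(|x|>R)$. Hence, on bounded subsets of $\dot H^1$,
\[
|\cE_R(g)-\cE_R(w)|\lsm(\tau_R(g)+\tau_R(w))\,\tau_R(g-w).
\]
Now $\cE_R(0)=0$, and $\cE_R$ vanishes on $\cW$ by \eqref{virial} applied to stationary solutions. Taking first $w=0$ and then $w\in\cW$ as in Lemma \ref{gap}, and writing $\tau=\tau_R(u)$, we get $|\cE_R(u)|\lsm\min\{\tau^2,(\tau+\delta)\delta\}\le2\tau\delta$.
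\end{proof}

\begin{lem}\label{above}
Let $u$ be a threshold solution with $\|\nabla u_0\|_2^2>\kappa$ and $u_0\in L^2$. If $R$ is large, then $V_R''\le-\frac8{d-2}\delta$ throughout the lifespan of $u$.
\end{lem}

\begin{proof}
We must show that $\cE_R(u)\le\frac8{d-2}\delta$. Let $\delta_0>0$ be small. At a time when $\delta\le\delta_0$, write $u=e^{i\theta}W_\mu+v$ with $\|\nabla v\|_2\lsm\delta_0$. By H\"older's inequality,
\[
\|u_0\|_2\ge\|u\|_{L^2(|x|<\mu)}\ge\mu\bigl(\|W\|_{L^2(|x|<1)}-C\delta_0\bigr),
\]
so $\mu\lsm\|u_0\|_2$. Therefore $\tau_R(u)\le\tau_{R/\mu}(W)+C\delta_0$ is uniformly small when $\delta_0$ is small and $R$ is large, and Lemma \ref{vir} applies.

Fix such a $\delta_0$. At a time when $\delta>\delta_0$, use $\phi''\le2$ to discard the gradient term in $\cE_R$. The radial bound $|u(r)|^2\lsm r^{1-d}\|u\|_2\|\nabla u\|_2$ then gives, for $R\ge1$,
\[
\cE_R(u)\lsm\|u_0\|_2^2\bigl(R^{-2}+\|u\|_{L^\infty(|x|>R)}^{p-1}\bigr)\le CR^{-2}(1+\|\nabla u\|_2^2)\le C'R^{-2}\delta,
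\]
where $C$ and $C'$ depend only on $\|u_0\|_2$ and $\delta_0$.
\end{proof}

\subsection{Solutions below the kinetic energy of $W$}
Let $\mathcal M$ be the set of threshold solutions with $\|\nabla u_0\|_2^2<\kappa$ that blow up forward. Theorem \ref{gwp} shows at once that
\begin{equation}\label{liminf}
\liminf_{t\to T_+}\delta(t)=0\qquad\text{for every }u\in\mathcal M.
\end{equation}

\begin{lem}\label{compact}
If $u\in\mathcal M$, then $\{\widetilde{u(t)}:0\le t<T_+\}$ is precompact in $\dot H^1$.
\end{lem}

\begin{proof}
\texttt{Step 1}. We show that if $u_n\in\mathcal M$ and $u_n(0)\wto g\ne0$ in $\dot H^1$, then the convergence is strong.

If not, then $r_n=u_n(0)-g$ stays away from $0$ along a subsequence. By weak convergence and the Brezis--Lieb lemma,
\[
\|\nabla g\|_2^2+\|\nabla r_n\|_2^2\le\kappa+o(1),\qquad E(g)+E(r_n)=E(W)+o(1).
\]
In view of \eqref{trap}, there is $c>0$ such that, for large $n$, both $g$ and $r_n$ have kinetic energy below that of $W$ and energy at most $E(W)-c$. Let $w$ and $z_n$ be the solutions with these data. By \eqref{trap} and continuity, $\|\nabla w\|_2^2$ and $\|\nabla z_n\|_2^2$ never exceed $\kappa-dc$. So Theorem \ref{gwp} makes $w$ and $z_n$ global and uniformly bounded in $L_{t,x}^{2(d+2)/(d-2)}$, with gradients uniformly bounded in $L_{t,x}^{2(d+2)/d}$.

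The $z_n$ are bounded in $L_t^\infty\dot H^1$, and the $\partial_tz_n$ in $L^\infty_t\dot H^{-1}$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C_{\rm loc}(\R;L^2_{\rm loc})$. The limit solves the equation, inherits the spacetime bounds, and vanishes at $t=0$, so it is $0$ by uniqueness. Estimate \eqref{smooth}, applied to $\nabla z_n$, bounds $z_n$ locally in $L^2_tH_x^{3/2}$. By interpolation, both $z_n$ and $\nabla z_n$ tend to $0$ in $L^2_{\rm loc}(\R^{1+d})$. Now \eqref{holder} gives
\[
\bigl|\nabla\bigl(f(w+z_n)-f(w)-f(z_n)\bigr)\bigr|\lsm|z_n|^{p-1}|\nabla w|+|w|^{p-1}|\nabla z_n|.
\]
The right side tends to $0$ in $L_{t,x}^{2(d+2)/(d+4)}$. Indeed, by H\"older's inequality and the uniform bounds, we may replace $|\nabla w|$ and $|w|^{p-1}$ by bounded functions of compact support, and then the local convergence applies. Lemma \ref{stab} with $U=w+z_n$ shows that $S_\R(u_n)<\infty$ for large $n$, a contradiction.

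\texttt{Step 2}. By Step 1 and \eqref{nonvan}, it remains to prove that $\inf_{0\le t<T_+}\|u(t)\|_q>0$. Suppose that $\|u(s_n)\|_q\to0$. Put $\eta=\frac12\|u_0\|_q\in(0,\|W\|_q)$, and let $t_n$ be the last time in $[0,s_n]$ at which $\|u\|_q=\eta$. Rescaling $u(t_n+\cdot)$, we obtain $u_n\in\mathcal M$ and $\sigma_n>0$ with
\[
u_n(0)=\widetilde{u(t_n)},\qquad\|u_n\|_q\le\eta\text{ on }[0,\sigma_n],\qquad\|u_n(\sigma_n)\|_q\to0.
\]
By \eqref{nonvan} and Step 1, a subsequence of $u_n(0)$ converges in $\dot H^1$. Let $w$ be the threshold solution that starts from the limit. It blows up forward by Lemma \ref{stab}, and $\|w(0)\|_q=\eta$, so $w\in\mathcal M$ by \eqref{level}. By \eqref{liminf} and \eqref{level}, $\|w(t_*)\|_q>\eta$ for some $t_*>0$. Lemma \ref{stab} gives $u_n\to w$ in $C([0,t_*];\dot H^1)$. Hence $\sigma_n<t_*$ for large $n$, and $w$ vanishes at some time in $[0,t_*]$. This is impossible, since $E(w)=E(W)$.
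\end{proof}

\begin{lem}\label{below}
If $u\in\mathcal M$, then $T_+=\infty$ and $\{u(t):t\ge0\}$ is precompact in $\dot H^1$. If $R$ is large, then $V_R''\ge\frac8{d-2}\delta$ on $[0,\infty)$.
\end{lem}

\begin{proof}
Constants may depend on $u$ in this proof. Write $\mu(t)=\mu(u(t))$. By Lemmas \ref{compact} and \ref{vir}, there is $R_0$ such that, for $t\in[0,T_+)$,
\begin{equation}\label{convex}
V_R''(t)\ge\tfrac8{d-2}\delta(t)\qquad\text{whenever }R\ge R_0\mu(t).
\end{equation}
We claim that, for all $s,t\in[0,T_+)$,
\begin{equation}\label{scale}
\mu(s)^2\lsm\mu(t)^2+\|u(s)-u(t)\|_{\dot H^{-1}}.
\end{equation}
Otherwise there are $s_n,t_n$ such that $\mu(t_n)/\mu(s_n)\to0$ and the difference of $u(s_n)_{1/\mu(s_n)}$ and $u(t_n)_{1/\mu(s_n)}$ tends to $0$ in $\dot H^{-1}$. By Lemma \ref{compact}, the second sequence tends weakly to $0$ in $\dot H^1$, while a subsequence of the first converges to a function of energy $E(W)$. This is a contradiction.

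By \eqref{scale} and \eqref{speed}, $\mu$ is bounded on compact subintervals of $[0,T_+)$. Use \eqref{liminf} to choose $t_n\uparrow T_+$ with $\delta(t_n)\to0$. For $m<n$ let $M=\sup_{[t_m,t_n]}\mu$. Integrating \eqref{convex} with $R=R_0M$ and using Lemma \ref{vir}, we get
\[
\int_{t_m}^{t_n}\delta\lsm M^2(\delta(t_m)+\delta(t_n)).
\]
Then \eqref{scale} and \eqref{speed} give
\[
M^2\le C\mu(t)^2+CM^2(\delta(t_m)+\delta(t_n))\qquad(t_m\le t\le t_n),
\]
with $C$ independent of $m$ and $n$. Fix $m$ so large that the last term is at most $M^2/2$ for all $n>m$. It follows that $\mu(t)\sim\mu(t_m)$ on $[t_m,T_+)$. Thus $\mu$ is bounded on $[0,T_+)$, and $\{u(t):0\le t<T_+\}$ is precompact. Lemma \ref{stab} gives a uniform existence time on compact sets of data, so $T_+=\infty$. The last assertion follows from \eqref{convex}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition \ref{exp}]
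Fix a large $R$. In case (a), we have $T_+=\infty$ by Lemma \ref{below}, and we integrate the inequality of that lemma from $t$ to times at which $\delta$ tends to $0$. In case (b), $V_R$ is nonnegative and strictly concave on $[0,\infty)$ by Lemma \ref{above}. So $V_R'>0$, and we integrate the inequality of Lemma \ref{above} from $t$ to $\infty$. In both cases Lemma \ref{vir} yields
\[
D(t):=\int_t^\infty\delta\le C\delta(t)=-CD'(t).
\]
Hence $D(t)\lsm e^{-2\gamma t}$ for some $\gamma>0$. By \eqref{speed}, there is a distribution $w$ such that
\begin{equation}\label{neg}
\|u(t)-w\|_{\dot H^{-1}}\lsm e^{-2\gamma t}.
\end{equation}

Choose $t_n\in[n,n+1]$ with $\delta(t_n)\le D(n)$. Then $u(t_n)$ is bounded in $\dot H^1$, so $u(t_n)\wto w$ there. We have $w\ne0$. In case (a) this follows from precompactness. In case (b) it holds because $V_R(t_n)$ increases strictly to $\int\phi_R|w|^2$, by Rellich's theorem. Lemma \ref{gap} gives $\dist(u(t_n),\cW)\to0$, and every nonzero weak limit of elements of $\cW$ belongs to $\cW$. So $w\in\cW$, and since $\|\nabla u(t_n)\|_2^2\to\kappa$, the convergence is strong. Lemma \ref{stab}, applied with $U=w$ on the intervals $[t_n,t_n+2]$, shows that $u(t)\to w$ in $\dot H^1$ as $t\to\infty$. Finally, \eqref{neg} gives
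\[
\|u(t)-w\|_2^2\le\|u(t)-w\|_{\dot H^1}\|u(t)-w\|_{\dot H^{-1}}\lsm e^{-2\gamma t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Take $W^\pm$ from Proposition \ref{construct}. Both blow up forward, because $\|W^\pm(t)\|_{L^q(|x|<1)}$ has a positive limit as $t\to\infty$.

Suppose that $W^-$ also blows up backward. Lemma \ref{below}, applied to $W^-$ and to its time reversal, shows that $W^-$ is global and that $V_R$ is strictly convex on $\R$ for large $R$. This is impossible, since $0\le V_R\lsm R^4$. So $W^-$ is global and scatters backward.

Since $W\in L^2$, we have $W^+(0)\in L^2$. By Lemma \ref{above}, the nonnegative function $V_R$ associated with $W^+$ is strictly concave on the whole lifespan, for large $R$. The lifespan therefore cannot be $\R$, and $W^+$ blows up at a finite negative time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Part (2) is contained in Lemma \ref{gap}. In part (1) suppose that $u$ does not scatter in both directions, and in part (3) suppose that $|I|=\infty$. After a time reversal if necessary, Proposition \ref{exp} applies. After a rescaling and a change of phase, $u$ satisfies \eqref{conv} with $w=W$. By Proposition \ref{unique} and the sign of $\|\nabla u\|_2^2-\kappa$, the solution $u$ is then a time translate of $W^-$ in part (1), and of $W^+$ in part (3).
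\end{proof}

\end{document}
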